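\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[left=1.8cm,right=1.8cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\Az}{\mathcal A_0}
\newcommand{\Bz}{\mathcal B_0}
\newcommand{\e}{\epsilon}
\allowdisplaybreaks

\begin{document}
\title[Spectral asymptotics of multi-bubble solutions]{A short proof of the spectral asymptotics of multi-bubble solutions to the Brezis--Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
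We consider positive $m$-bubble solutions of
\[
-\Delta u=u^p+\e u^q\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\]
where $\Omega\subset\R^N$ is smooth and bounded and $p=(N+2)/(N-2)$. Yang and Zhao recently found the limiting spectrum of the linearized problem, the expansions of its first $(N+2)m$ eigenvalues, the profiles of the eigenfunctions, and bounds for the Morse index. We give a short proof of all these results. The solution and its derivatives along dilations and translations are cut off near each bubble, and the cut-off error is removed by solving one Poisson equation. The resulting functions are so close to the spectral subspaces that the expansions reduce to linear algebra. No pointwise decay estimate and no bilinear Pohozaev identity is needed. The proof also covers $N=3$, $3<q<5$.
\end{abstract}
\maketitle

\section{Motivation and main results}

The subject of this paper is the linearization, at a solution with several bubbles, of the Brezis--Nirenberg problem
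\begin{equation}\label{BN}
-\Delta u=u^p+\e u^q,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$, $p=(N+2)/(N-2)$, $1\le q<p$, and $\e\to0^+$.

The existence theory for \eqref{BN} began with Brezis and Nirenberg \cite{BN}. For $q=1$, solutions with one bubble were analyzed by Han \cite{Han} and Rey \cite{Rey}, and solutions with several bubbles were constructed by Musso and Pistoia \cite{MP}. The rates and locations of multi-bubble concentration were determined by K\"onig and Laurain \cite{KL} for $q=1$ and by Gao and Ma \cite{GM} for $q>1$.

The spectral question was first studied for $-\Delta u=u^{p-\e}$. Bahri, Li and Rey \cite{BLR} related the Morse index to a function of finitely many variables. Eigenvalue and eigenfunction asymptotics are due to Grossi and Pacella \cite{GP} for one bubble and to Choi, Kim and Lee \cite{CKL} for several. For \eqref{BN}, Takahashi \cite{Ta} treated one bubble with $q=1$, and Yang and Zhao \cite{YZ} settled the multi-bubble case by extending the scheme of \cite{CKL}. Cingolani, Yang and Zhao \cite{CYZ} have since carried that scheme to the endpoint $N=4$, $q=1$, whose refined asymptotics we do not consider.

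Our purpose is to prove the spectral theorems of \cite{YZ} by a shorter route. These theorems take a family of multi-bubble solutions as given. The existence of such families \cite[Theorem~1.1]{YZ} is a separate matter, and we neither use nor reprove it.

\subsection{Main results}
Put $\tau=(N-2)/2$ and
\[
W(y)=[N(N-2)]^{\tau/2}(1+|y|^2)^{-\tau},\qquad W_{\lambda,\xi}(x)=\lambda^{-\tau}W\big((x-\xi)/\lambda\big),
\]
so that $-\Delta W=W^p$. Let $P$ be the orthogonal projection of $\D=\D^{1,2}(\R^N)$ onto $H^1_0(\Omega)$. We fix $m\ge1$ and consider positive functions
\begin{equation}\label{dec}
u_\e=\sum_{i=1}^mPW_{\delta_{i\e},\xi_{i\e}}+o(1)\ \text{ in }H^1_0(\Omega),\qquad
\delta_{i\e}\to0,\quad \xi_{i\e}\to\xi_i\in\Omega,\quad \xi_i\ne\xi_j\ (i\ne j).
\end{equation}
Let $\mu_{1\e}\le\mu_{2\e}\le\cdots$ be the eigenvalues, repeated according to multiplicity, of
\begin{equation}\label{EV}
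-\Delta v=\mu\big(pu_\e^{p-1}+\e qu_\e^{q-1}\big)v,\qquad v\in H^1_0(\Omega).
\end{equation}
In the first theorem $u_\e$ need not solve any equation.

\begin{thm}\label{T1}
Assume \eqref{dec}. For $s=0,1,\dots$ set
\[
\mu^\star_s=\frac{N(N-2)+4s(s+N-1)}{N(N+2)},\qquad n_s=\binom{N+s}{s}-\binom{N+s-2}{s-2},
\]
the last term being zero if $s<2$. Let $(\mu_l^0)_{l\ge1}$ list the $\mu_s^\star$ in nondecreasing order, each $mn_s$ times. Then $\mu_{l\e}\to\mu^0_l$ for every $l$. In particular, the limit is $1/p$ for $l\le m$, it is $1$ for $m<l\le(N+2)m$, and it is $(N+4)/N$ for $(N+2)m<l\le m(N+1)(N+4)/2$.
\end{thm}

For the remaining results we assume that $u_\e$ solves \eqref{BN}, satisfies \eqref{dec}, and that
\begin{equation}\label{rate}
q>p-2,\qquad \delta_{i\e}=\lambda_{i\e}\delta,\quad \lambda_{i\e}\to\lambda_i>0,\qquad
\delta:=\e^{\alpha_0},\quad\alpha_0=\frac2{N-6+q(N-2)}.
\end{equation}
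Thus $3<q<5$ if $N=3$, $1<q<3$ if $N=4$, and $1\le q<p$ if $N\ge5$.

Write the Dirichlet Green function as $G(x,y)=\Gamma(x-y)-H(x,y)$, where $\Gamma$ is the fundamental solution of $-\Delta$, and let $\phi(x)=H(x,x)$. Set
\begin{gather*}
\beta=\tau(p-q),\qquad t_i=\lambda_i^\tau,\qquad D_t=\diag(t_i),\qquad D_q=\diag(\lambda_i^\beta),\\
Z_*=W,\qquad Z_0=-y\cdot\nabla W-\tau W,\qquad Z_k=-\partial_kW\quad(1\le k\le N),\\
\Az=\int_{\R^N}W^p,\qquad \Bz=\frac1{q+1}\int_{\R^N}W^{q+1},\qquad
\gamma_*=\int_{\R^N}W^{p+1},\qquad \gamma=p\int_{\R^N}W^{p-1}Z_k^2.
\end{gather*}
The number $\gamma$ is the same for all $0\le k\le N$; see Section~\ref{S2}. Let $M$ be the $m\times m$ matrix with $M_{ii}=\phi(\xi_i)$ and $M_{ij}=-G(\xi_i,\xi_j)$ for $i\ne j$, and define
\begin{equation}\label{mat}
A=D_tMD_t+\frac{c_q}{p}D_q,\qquad N_q=M+c_qD_qD_t^{-2},\qquad H_q=\tau^2\Az^2D_tN_qD_t,
\end{equation}
where $c_q=(p-q)(q+1-p)\Bz/\Az^2$. For $1\le i,j\le m$ and $1\le k,n\le N$, let
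\begin{align*}
\mathcal P_{i,(j,k)}&=\begin{cases}\lambda_j^{N/2}\partial_{y_k}G(\xi_i,\xi_j),&i\ne j,\\[2pt]
-\frac12\lambda_i^{N/2}\partial_k\phi(\xi_i),&i=j,\end{cases}\\
\mathcal Q_{(i,k),(j,n)}&=\begin{cases}(\lambda_i\lambda_j)^{N/2}\partial_{x_k}\partial_{y_n}G(\xi_i,\xi_j),&i\ne j,\\[2pt]
-\frac12\lambda_i^N\partial_k\partial_n\phi(\xi_i)+\lambda_i^{(N+2)/2}\sum_{i'\ne i}t_{i'}\partial_{x_k}\partial_{x_n}G(\xi_i,\xi_{i'}),&i=j.\end{cases}
\end{align*}

Take eigenfunctions $v_{l\e}$ of \eqref{EV}, mutually orthogonal in $H^1_0(\Omega)$, with $\|v_{l\e}\|_\infty=1$, and put
\[
\tilde v_{li\e}(y)=v_{l\e}(\xi_{i\e}+\delta_{i\e}y).
\]
The eigenvalue expansions below hold for the whole family. As in \cite{YZ}, the assertions on eigenfunctions hold along a common subsequence of any given sequence $\e\to0$. Convergence of $\tilde v_{li\e}$ is meant both weakly in $\D$ and in $C^1_{\rm loc}(\R^N)$.

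The first $m$ eigenvalues correspond to the amplitudes of the bubbles.

\begin{thm}\label{T2}
Let $\nu_1\le\dots\le\nu_m$ be the eigenvalues of $A$. For $1\le l\le m$,
\[
\mu_{l\e}=\frac1p+\frac{\Az^2}{p\gamma_*}\nu_l\,\delta^{N-2}+o(\delta^{N-2}),\qquad
\tilde v_{li\e}\to t_i^{-1}(\bm e_l)_iW,
\]
where the $\bm e_l$ form an orthogonal basis of $\R^m$ and $A\bm e_l=\nu_l\bm e_l$.
\end{thm}

The next $Nm$ eigenvalues correspond to translations.

\begin{thm}\label{T3}
The matrix $N_q$ is positive definite. Let $\nu_{m+1}\ge\dots\ge\nu_{(N+1)m}$ be the eigenvalues of $B_q=\mathcal P^TN_q^{-1}\mathcal P+\mathcal Q$. For $m<l\le(N+1)m$,
\[
\mu_{l\e}=1-\frac{\Az^2}{\gamma}\nu_l\,\delta^N+o(\delta^N),\qquad
\tilde v_{li\e}\to t_i^{-1}\sum_{k=1}^N(\bm d_l)_{ik}Z_k,
\]
where the $\bm d_l$ form an orthogonal basis of $\R^{Nm}$ and $B_q\bm d_l=\nu_l\bm d_l$. Moreover, in $C^1_{\rm loc}(\Omega\setminus\{\xi_1,\dots,\xi_m\})$,
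\begin{equation}\label{ext}
\frac{v_{l\e}}{\delta^{N-1}}\to\Az\sum_{i=1}^m\Big[(N_q^{-1}\mathcal P\bm d_l)_i\,G(\cdot,\xi_i)
+\lambda_i^{N/2}\sum_{k=1}^N(\bm d_l)_{ik}\,\partial_{y_k}G(\cdot,\xi_i)\Big].
\end{equation}
\end{thm}

They are followed by $m$ eigenvalues that correspond to dilations.

\begin{thm}\label{T4}
The matrix $H_q$ is positive definite. Let $\nu_{(N+1)m+1}\le\dots\le\nu_{(N+2)m}$ be its eigenvalues. For $(N+1)m<l\le(N+2)m$,
\[
\mu_{l\e}=1+\frac{\nu_l}{\gamma}\,\delta^{N-2}+o(\delta^{N-2}),\qquad
\tilde v_{li\e}\to t_i^{-1}(\bm f_l)_iZ_0,
\]
where the $\bm f_l$ form an orthogonal basis of $\R^m$ and $H_q\bm f_l=\nu_l\bm f_l$.
\end{thm}

Let $\ind(u_\e)$ and $\ind_0(u_\e)$ count the indices $l$ with $\mu_{l\e}<1$ and with $\mu_{l\e}\le1$. For a symmetric matrix, $\ind$ and $\ind_0$ count the negative and the nonpositive eigenvalues.

\begin{cor}\label{C}
For small $\e$,
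\[
m\le m+\ind(-B_q)\le\ind(u_\e)\le\ind_0(u_\e)\le m+\ind_0(-B_q)\le(N+1)m.
\]
If $B_q$ is invertible, then $u_\e$ is nondegenerate and $\ind(u_\e)=m+\ind(-B_q)$.
\end{cor}

These statements are Theorems 1.2--1.6, Theorem 1.8 and Corollary 1.9 of \cite{YZ}, where the refined ones are given for $N\ge4$ and $m\ge2$.

The proof in \cite{YZ} estimates the unknown eigenfunctions pointwise. It uses the bubble bounds of \cite{GM,KL}, moving spheres, a barrier iteration, a blow-up argument in a weighted supremum norm, and local identities for each group of eigenvalues. We replace these steps by the following three.

\medskip\noindent\textbf{(1) Integral bounds.}
We only need the limits of $u_\e^p$ and $u_\e^{q+1}$ as measures, and the limit of $u_\e$ away from the bubbles. They follow from one bound in $L^s$, $s>N/(N-2)$. Its proof is the splitting argument of Brezis and Kato \cite{BK}, in the integral form known as regularity lifting (see \cite{CGL}). Related uniform bounds for concentrating sequences appear in \cite{DS}.

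\medskip\noindent\textbf{(2) Corrected test functions.}
Let $Y$ be $u_\e$ or its derivative along a dilation or a translation, and let $\sigma$ be the size of $Y$ away from the bubbles. The corresponding eigenvalue shift has order $\sigma^2$. The functions $\chi Y$, with $\chi$ a cut-off, are the test functions of \cite{GP,CKL,YZ}. They solve the eigenvalue equation up to $O(\sigma)$, which just fails to determine the shift. We use $(-\Delta)^{-1}(-\chi\Delta Y)$ instead, by analogy with the projected bubble $PW$. Its error is $o(\sigma)$. This is the main point of the paper.

\medskip\noindent\textbf{(3) Linear algebra.}
Projecting these functions onto the spectral subspaces changes the matrix of the quadratic form only by a product of two errors. This is the interaction matrix method of Helffer and Sj\"ostrand \cite{HS}; see \cite{Mi} for matrices with several scales. Completing a square then separates translations from dilations and gives \eqref{ext} at the same time. That $B_q$ is, up to normalization, a Schur complement of the reduced Hessian was observed after the fact in \cite[Remark~9.3]{YZ}. Schur complements are also used for other concentration problems in \cite{CD,Guo}, in the latter together with cut-off derivatives of the solution.

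\subsection{Structure of the paper}
Section~\ref{S2} contains the estimates on $u_\e$, and Section~\ref{S3} proves Theorem~\ref{T1}. In Section~\ref{S4} we construct the test functions and compute their matrix. The remaining results are deduced in Section~\ref{S5}.

\subsection{Notations}\mbox{}

\noindent- We write $u,\delta_i,\mu_l,v_l,\tilde v_{li}$ without the index $\e$. The symbols $\xi_i,\lambda_i,t_i$ always denote limits.

\noindent- $\langle v,w\rangle=\int\nabla v\cdot\nabla w$, with norm $\|\cdot\|$, and $\|\cdot\|_s$ is the $L^s$ norm. Functions on $\Omega$ are extended by zero.

\noindent- $f(u)=u^p+\e u^q$, $V=f'(u)$, $\Omega^*=\Omega\setminus\{\xi_1,\dots,\xi_m\}$, and $\T$ is the inverse of $-\Delta$ with Dirichlet conditions on $\Omega$.

\noindent- $\delta_{ij}$ is the Kronecker symbol and $\bm\delta_\xi$ is the Dirac mass at $\xi$. Constants $C$ do not depend on $\e$.

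\section{Preliminaries}\label{S2}

Besides the Sobolev inequality, the min--max principle and standard elliptic regularity, we use three classical facts.

\smallskip\noindent(F1) Define $K_0$ on $\D$ by $\langle K_0\varphi,\varphi'\rangle=p\int W^{p-1}\varphi\varphi'$. Then $K_0$ is compact and has an orthonormal eigenbasis, with eigenvalues $1/\mu^\star_s$ of multiplicity $n_s$. Indeed, stereographic projection turns $-\Delta\varphi=\mu pW^{p-1}\varphi$ into $-4\Delta_{S^N}z+N(N-2)z=\mu N(N+2)z$ for $z=\varphi/W$; see \cite{BE} and \cite[Appendix~B]{DJ}. In particular, $K_0Z_*=pZ_*$ and $\|Z_*\|^2=\gamma_*$. The functions $Z_k/(\tau W)$, $0\le k\le N$, are the coordinates of $S^N$, so $K_0Z_k=Z_k$ and $\langle Z_k,Z_n\rangle=\gamma\delta_{kn}$.

\smallskip\noindent(F2) The Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL}: if $N/(N-2)<s<\infty$ and $1/r=1/s+2/N$, then $\||x|^{2-N}*F\|_s\le C_s\|F\|_r$.

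\smallskip\noindent(F3) Local boundedness \cite[Theorem~4.1]{HL}: if $0\le w\in H^1(B_{2r})$ and $-\Delta w\le cw$ with $c\in L^s(B_{2r})$, $s>N/2$, then $\sup_{B_r}w\le C\|w\|_{L^1(B_{2r})}$, where $C$ depends only on $N,r,s$ and a bound for $\|c\|_s$.

\subsection{The potential}
Here we assume only \eqref{dec}. Define $K$ on $H^1_0(\Omega)$ by $Kv=\T(Vv)$, that is, $\langle Kv,w\rangle=\int Vvw$. Since $0<V\in L^{N/2}(\Omega)$, this operator is compact, self-adjoint and positive. Its eigenvalues are the $1/\mu_l$.

The maps $T_i\varphi=\delta_i^{-\tau}\varphi((\cdot-\xi_{i\e})/\delta_i)$ are unitary on $\D$. For fixed $\varphi,\varphi'\in\D$ and $i\ne j$,
\begin{equation}\label{Ti}
\|PT_i\varphi-T_i\varphi\|\to0,\qquad\langle T_i\varphi,T_j\varphi'\rangle\to0,\qquad T_i\varphi\rightharpoonup0.
\end{equation}
For test functions this holds because $\supp T_i\varphi$ shrinks to $\xi_i$, and the general case follows by density. With $W_i=T_iW$ we thus have $\|u-\sum_iW_i\|\to0$ and $T_i^{-1}u\rightharpoonup W$.

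\begin{lem}\label{L1}
In $L^{N/2}(\Omega)$ and in operator norm, respectively,
\begin{equation}\label{VK}
V=p\sum_iW_i^{p-1}+o(1),\qquad K=\sum_iPT_iK_0T_i^{-1}+o(1).
\end{equation}
If $w=w_\e$ is bounded in $H^1_0(\Omega)$ and $T_i^{-1}w\to w^i$ in distributions for each $i$, then
\begin{equation}\label{prof}
\Big\|Kw-\sum_iT_iK_0w^i\Big\|\to0.
\end{equation}
\end{lem}

\begin{proof}
Since $u^{q-1}\le1+u^{p-1}$, we have $\|\e u^{q-1}\|_{L^{N/2}(\Omega)}\le C\e$. The map $w\mapsto|w|^{p-1}$ is uniformly continuous from bounded subsets of $L^{p+1}$ to $L^{N/2}$. Approximate $W$ in $L^{p+1}$ by $0\le\varphi\in C_c^\infty(\R^N)$. For small $\e$ the $T_i\varphi$ have disjoint supports, so $(\sum_iT_i\varphi)^{p-1}=\sum_i(T_i\varphi)^{p-1}$. This proves the first formula in \eqref{VK}. The second follows by the H\"older and Sobolev inequalities. Finally, $T_i^{-1}w\rightharpoonup w^i$ in $\D$ and $K_0$ is compact, so \eqref{prof} follows from \eqref{VK} and \eqref{Ti}.
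\end{proof}

\subsection{Integral estimates}
In this subsection, and in Sections~\ref{S4} and \ref{S5}, $u$ solves \eqref{BN} and \eqref{rate} holds. For each $\e$, the functions $u$ and $v_l$ are bounded and smooth in $\Omega$. The exponents satisfy
\begin{equation}\label{expo}
N-\tau p=\tau,\qquad N-\tau(q+1)=\beta,\qquad\e\delta^\beta=\delta^{2\tau},\qquad\min\{p,q+1\}>\frac N{N-2}.
\end{equation}

\begin{lem}\label{L2}
Let $w=w_\e\in H^1_0(\Omega)\cap L^\infty(\Omega)$ satisfy $\|w\|\le C$ and $|\Delta w|\le CV|w|$. Then, for $N/(N-2)<s\le\infty$ and small $\e$,
\[
\|w\|_s\le C_s\delta^{N/s-\tau}.
\]
This applies to $w=u$, because $f(u)\le Vu$.
\end{lem}

\begin{proof}
Put $\hat w(x)=\delta^\tau w(\delta x)$ and $\hat V(x)=\delta^2V(\delta x)$. We must bound $\|\hat w\|_s$. Since $0\le G\le\Gamma$,
\begin{equation}\label{conv}
|\hat w|\le C|x|^{2-N}*(\hat V|\hat w|).
\end{equation}
Let $s<\infty$ and $\eta>0$. By \eqref{VK}, for small $\e$ we have $\hat V\le C\mathbf 1_E+V'$, where $\|V'\|_{N/2}\le\eta$, the set $E$ is a union of $m$ balls of radius $R(\eta)$, and $C$ is independent of $\eta$. We apply (F2) and H\"older's inequality, and then interpolate $L^r$ between $L^1$ and $L^s$:
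\[
\|\hat w\|_s\le C_s\big(\eta\|\hat w\|_s+\|\hat w\|_{L^r(E)}\big)\le2C_s\eta\|\hat w\|_s+C_{s,\eta}\|\hat w\|_{L^1(E)}.
\]
The last norm is bounded because $\|\hat w\|_{p+1}\le C$. Taking $\eta=1/(4C_s)$ proves the claim for $s<\infty$.

Now $\hat V\le C(1+\hat u^{p-1})$, so the bounds just proved for $\hat u$ and $\hat w$ show that $\hat V\hat w$ is bounded in $L^{2N}$. It is also bounded in $L^{2N/(N+2)}$, by H\"older's inequality. Splitting the kernel in \eqref{conv} at $|x|=1$ gives the case $s=\infty$.
\end{proof}

\begin{lem}\label{L3}
We have $\int u^q=O(\delta^\tau)$ and, weakly as measures on $\overline\Omega$,
\begin{equation}\label{meas}
\delta^{-\tau}u^p\rightharpoonup\Az\sum_it_i\bm\delta_{\xi_i},\qquad
\delta^{-2\tau}\frac{\e u^{q+1}}{q+1}\rightharpoonup\Bz\sum_i\lambda_i^\beta\bm\delta_{\xi_i}.
\end{equation}
Moreover,
\begin{equation}\label{out}
\delta^{-\tau}u\to g:=\Az\sum_it_iG(\cdot,\xi_i)\qquad\text{in }C^2_{\rm loc}(\Omega^*).
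\end{equation}
\end{lem}

\begin{proof}
The norm $\|u-\sum_iW_i\|_s$ is $O(\delta^{N/s-\tau})$ for every $s>N/(N-2)$ by Lemma~\ref{L2}, and it is $o(1)$ for $s=p+1$. By interpolation it is $o(\delta^{N/s-\tau})$ for $N/(N-2)<s\le p+1$. For these $s$ we have $W\in L^s$, and hence
\[
\delta^{\tau s-N}u^s\rightharpoonup\Big(\int_{\R^N}W^s\Big)\sum_i\lambda_i^{N-\tau s}\bm\delta_{\xi_i}.
\]
By \eqref{expo}, the cases $s=p$ and $s=q+1$ are \eqref{meas}. Next, $\int u=\int f(u)\,\T1\le C\int f(u)$ and $u^q\le u+u^p$. Absorbing the term $C\e\int u$, we get $\int u+\int u^q\le C\int u^p=O(\delta^\tau)$. Thus $\delta^{-\tau}f(u)$ has the same limit as $\delta^{-\tau}u^p$, and \eqref{out} holds in distributions.

Let $\chi\in C_c^\infty(\Omega^*)$ and $z=u^{(p+1)/2}$. Testing \eqref{BN} with $\chi^2u^p$ gives
\[
\|\chi z\|^2\le C\int V(\chi z)^2+C\int|\nabla\chi|^2z^2\le C\|V\|_{L^{N/2}(\supp\chi)}\|\chi z\|^2+C.
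\]
The norm of $V$ here tends to zero by \eqref{VK}. So $u$ is bounded in $L^{(p+1)^2/2}_{\rm loc}(\Omega^*)$, and $V$ is bounded in $L^s_{\rm loc}(\Omega^*)$ for some $s>N/2$. By (F3) and $\int u=O(\delta^\tau)$, the function $\delta^{-\tau}u$ is locally uniformly bounded in $\Omega^*$. Interior $W^{2,s}$ and Schauder estimates now give \eqref{out}.
\end{proof}

\section{Limiting spectrum}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $(\varphi_j)$ be an orthonormal eigenbasis of $K_0$, with eigenvalues $\Lambda_1\ge\Lambda_2\ge\cdots\to0$. Fix $n\ge l$ and put
\[
K^{(n)}=\sum_{i=1}^m\sum_{j=1}^n\Lambda_j\langle\,\cdot\,,PT_i\varphi_j\rangle PT_i\varphi_j.
\]
By \eqref{VK}, $\|K-K^{(n)}\|\le m\Lambda_{n+1}+o(1)$. By \eqref{Ti}, the $mn$ vectors $PT_i\varphi_j$ are within $o(1)$ of an orthonormal system. Hence, by (F1), the $l$-th largest eigenvalue of $K^{(n)}$ tends to $1/\mu_l^0$. The min--max principle gives $\limsup_{\e\to0}|1/\mu_l-1/\mu^0_l|\le m\Lambda_{n+1}$, and we let $n\to\infty$.
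\end{proof}

\section{Approximate eigenfunctions and their matrix}\label{S4}

\subsection{The corrected test functions}
We use indices $a=(i,k)$ and $b=(j,n)$, with $1\le i,j\le m$ and $k,n\in\{*,0,1,\dots,N\}$. To $a$ we attach a function $Y_a$, an operator $X_a$ and three numbers:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
k&Y_a&X_a&\bar\mu_a&\kappa_a&\sigma_a\\\hline
*&u&1&1/p&(p-q)/p&\delta^\tau\\
0&-(x-\xi_{i\e})\cdot\nabla u-\tau u&-(x-\xi_i)\cdot\nabla-\tau&1&-\beta&\delta^\tau\\
1,\dots,N&-\delta_i\partial_ku&-\lambda_i\partial_k&1&0&\delta^{\tau+1}
\end{array}
\]
From \eqref{BN}, its derivatives, and \eqref{out}, we obtain
\begin{equation}\label{Y}
-\Delta Y_a=\bar\mu_aVY_a+\kappa_a\e u^q,\qquad Y_a/\sigma_a\to X_ag\quad\text{in }C^1_{\rm loc}(\Omega^*).
\end{equation}
Fix $\chi_i\in C_c^\infty(\Omega)$ with disjoint supports and $\chi_i=1$ near $\xi_i$, and define
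\begin{equation}\label{psi}
\psi_a=\T(-\chi_i\Delta Y_a)=\chi_iY_a+h_a,\qquad\text{where}\quad h_a=\T\big(2\nabla\chi_i\cdot\nabla Y_a+Y_a\Delta\chi_i\big).
\end{equation}
To describe the limits, write $G_{ji}=G$ for $i\ne j$ and $G_{jj}=-H$. The regular part of $g$ at $\xi_j$ is then
\[
R_j=g-\Az t_j\Gamma(\cdot-\xi_j)=\Az\sum_it_iG_{ji}(\cdot,\xi_i),\qquad\text{and}\quad R_j(\xi_j)=-\Az(Mt)_j.
\]

\begin{lem}\label{L4}
We have $\psi_a/\sigma_a\to\bar\psi_a$ in $C^1_{\rm loc}(\Omega^*)$, where, for $1\le k\le N$,
\begin{equation}\label{psibar}
\bar\psi_{i*}=\Az t_iG(\cdot,\xi_i),\qquad\bar\psi_{i0}=\tau\Az t_iG(\cdot,\xi_i),\qquad
\bar\psi_{ik}=\Az\lambda_i^{N/2}\partial_{y_k}G(\cdot,\xi_i).
\end{equation}
Also $h_a/\sigma_a\to\bar h_a$ in $C^1(\overline\Omega)$, and near $\xi_j$,
\begin{equation}\label{hbar}
\begin{aligned}
\bar h_{i*}&=\Az t_iG_{ji}(\cdot,\xi_i)-\delta_{ij}R_j,\\
\bar h_{i0}&=\tau\Az t_iG_{ji}(\cdot,\xi_i)+\delta_{ij}\big(\tau R_j+(x-\xi_j)\cdot\nabla R_j\big),\\
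\bar h_{ik}&=\Az\lambda_i^{N/2}\partial_{y_k}G_{ji}(\cdot,\xi_i)+\delta_{ij}\lambda_j\partial_kR_j.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\chi_i$ has compact support in $\Omega^*$, the source of $h_a/\sigma_a$ converges uniformly by \eqref{Y}. This gives both convergences, with $\bar\psi_a=\chi_iX_ag+\bar h_a$ and $\Delta\bar\psi_a=\chi_i\Delta X_ag$ in distributions on $\Omega$. The operator $X_a$ preserves harmonicity. Hence $\bar\psi_a-\Az t_iX_a\Gamma(\cdot-\xi_i)$ is harmonic in $\Omega$, while $\bar\psi_a=0$ on $\partial\Omega$. As $X_{i0}\Gamma(\cdot-\xi_i)=\tau\Gamma(\cdot-\xi_i)$ and $t_i\lambda_i=\lambda_i^{N/2}$, these two properties force \eqref{psibar}. Near $\xi_j$ we have $\bar h_a=\bar\psi_a-\delta_{ij}X_ag$. The singular parts cancel and leave \eqref{hbar}.
\end{proof}

The next lemma is the reason for adding $h_a$.

\begin{lem}\label{L5}
The residual $r_a=(1-\bar\mu_aK)\psi_a$ satisfies $\|r_a\|=o(\sigma_a)$. Moreover, $\|\psi_a-T_iZ_k\|\to0$.
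\end{lem}

\begin{proof}
By \eqref{Y} and \eqref{psi},
\begin{equation}\label{res}
r_a=\kappa_a\T(\chi_i\e u^q)-\bar\mu_aKh_a.
\end{equation}
Since $h_a/\sigma_a$ converges strongly in $H^1_0(\Omega)$, \eqref{Ti} gives $T_j^{-1}(h_a/\sigma_a)\rightharpoonup0$ for every $j$. So $\|Kh_a\|=o(\sigma_a)$ by \eqref{prof}. The first term of \eqref{res} is present only when $\sigma_a=\delta^\tau$. Its norm is $o(\delta^\tau)$ because, by \eqref{meas},
\[
\e\int u^q|w|\le\Big(\e\int u^{q+1}\Big)^{1/2}\Big(\e\int u^{q-1}w^2\Big)^{1/2}\le C\delta^\tau\e^{1/2}\|w\|\qquad\text{for }w\in H^1_0(\Omega).
\]

From $T_i^{-1}u\rightharpoonup W$ and $\|h_a\|\to0$ we get $T_j^{-1}\psi_a\to\delta_{ij}Z_k$ in distributions. Suppose that $\|\psi_a\|\to\infty$ along a sequence. Then $w=\psi_a/\|\psi_a\|$ satisfies $Kw\to0$ by \eqref{prof}, and $w=\bar\mu_aKw+o(1)$, which contradicts $\|w\|=1$. So $\psi_a$ is bounded, and \eqref{prof} and (F1) give $\psi_a=\bar\mu_aK\psi_a+o(1)=T_iZ_k+o(1)$.
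\end{proof}

\subsection{The interaction matrix}
All the integrals we need come from one integration by parts. For $\zeta\in C_c^1(\Omega)$, $s\ge1$ and $1\le n\le N$,
\begin{equation}\label{ibp}
s\int\zeta u^{s-1}Y_{j0}=\int u^s\big((N-\tau s)\zeta+(x-\xi_{j\e})\cdot\nabla\zeta\big),\qquad
s\int\zeta u^{s-1}Y_{jn}=\delta_j\int u^s\partial_n\zeta.
\end{equation}
The limits of the right-hand sides, and of the corresponding integrals with $Y_{j*}=u$, are given by Lemma~\ref{L3}. Define
\[
\ell_{j*}(h)=\Az t_jh(\xi_j),\qquad\ell_{j0}(h)=\tau\Az t_jh(\xi_j),\qquad\ell_{jn}(h)=\Az\lambda_j^{N/2}\partial_nh(\xi_j),
\]
and $\omega_{j*}=q+1$, $\omega_{j0}=\beta$, $\omega_{jn}=0$. Take first $\zeta=\chi_jh_a/\sigma_a$, which converges in $C^1$, with $s=p$ and $s=q$. The second exponent contributes nothing, because $\e\int u^q=o(\delta^\tau)$. We get
\begin{equation}\label{m1}
\bar\mu_b\int\chi_jh_aVY_b=\sigma_a\sigma_b\big(\ell_b(\bar h_a)+o(1)\big).
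\end{equation}
Next take $\zeta=\chi_j$ or $\zeta=\chi_j^2$, with $s=q+1$. We get
\begin{equation}\label{m2}
\e\int\zeta u^qY_b=\delta^\tau\sigma_b\big(\omega_b\Bz\lambda_j^\beta+o(1)\big).
\end{equation}

These formulas first yield the known balance conditions on $(\lambda,\xi)$; compare \cite{GM,KL}.

\begin{lem}\label{L6}
For every $j$, we have $\Az^2t_j(Mt)_j=(p-q)\Bz\lambda_j^\beta$ and $\nabla R_j(\xi_j)=0$.
\end{lem}

\begin{proof}
Let $b=(j,n)$ with $0\le n\le N$. We compute $\langle u,\psi_b\rangle$ once from the equation of $u$ and once from that of $\psi_b$. This gives $\int f(u)(\chi_jY_b+h_b)=\int\chi_ju(VY_b+\kappa_b\e u^q)$, that is,
\[
\int f(u)h_b=(p-1)\int\chi_ju^pY_b+(q-1)\e\int\chi_ju^qY_b+\kappa_b\e\int\chi_ju^{q+1}.
\]
Divide by $\delta^\tau\sigma_b$. The left-hand side tends to $\Az\sum_it_i\bar h_b(\xi_i)$, which equals $2\ell_b(R_j)$ by \eqref{hbar} and the symmetry of $G$ and $H$. By \eqref{ibp} with $s=p+1=N/\tau$, the first term on the right is an integral over $\supp\nabla\chi_j$, where $u^{p+1}=O(\delta^N)=o(\delta^{2\tau})$. So it disappears in the limit. By \eqref{m2} and \eqref{meas}, we are left with
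\[
2\ell_{j0}(R_j)=\big((q-1)\beta-(q+1)\beta\big)\Bz\lambda_j^\beta,\qquad2\ell_{jn}(R_j)=0\quad(1\le n\le N).
\]
Since $\ell_{j0}(R_j)=-\tau\Az^2t_j(Mt)_j$, these are the stated identities.
\end{proof}

\begin{Prop}\label{P}
If $\bar\mu_a=\bar\mu_b$, then $\langle r_a,\psi_b\rangle=\sigma_a\sigma_b(\mathcal H_{ab}+o(1))$. On the indices $(i,*)$ we have $\mathcal H=\Az^2A$. On the other indices, with the $(i,0)$ listed first,
\[
\mathcal H=\begin{pmatrix}H_q&-\tau\Az^2D_t\mathcal P\\-\tau\Az^2\mathcal P^TD_t&-\Az^2\mathcal Q\end{pmatrix}.
\]
The matrices $H_q$ and $N_q$ are positive definite.
\end{Prop}

\begin{proof}
By Lemmas~\ref{L4} and \ref{L5}, $\langle r_a,h_b\rangle=o(\sigma_a\sigma_b)$. By \eqref{res},
\[
\langle r_a,\chi_jY_b\rangle=\delta_{ij}\kappa_a\e\int\chi_j^2u^qY_b-\bar\mu_b\int\chi_jh_aVY_b.
\]
So \eqref{m1} and \eqref{m2} give the expansion, with
\[
\mathcal H_{ab}=-\ell_b(\bar h_a)+\delta_{ij}\kappa_a\omega_b\Bz\lambda_j^\beta.
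\]
This matrix is symmetric because $K$ is self-adjoint. Inserting \eqref{hbar}, we find for $1\le k,n\le N$
\begin{align*}
\mathcal H_{i*,j*}&=\Az^2\big(t_it_jM_{ij}-\delta_{ij}t_j(Mt)_j\big)+\delta_{ij}\tfrac{(p-q)(q+1)}p\Bz\lambda_j^\beta,\\
\mathcal H_{i0,j0}&=\tau^2\Az^2\big(t_it_jM_{ij}+\delta_{ij}t_j(Mt)_j\big)-\delta_{ij}\beta^2\Bz\lambda_j^\beta,\\
\mathcal H_{ik,j0}&=-\tau\Az^2t_j\lambda_i^{N/2}\partial_{y_k}G_{ji}(\xi_j,\xi_i)-\delta_{ij}\tau\Az\lambda_j^{N/2}\partial_kR_j(\xi_j),\\
\mathcal H_{ik,jn}&=-\Az^2(\lambda_i\lambda_j)^{N/2}\partial_{x_n}\partial_{y_k}G_{ji}(\xi_j,\xi_i)-\delta_{ij}\Az\lambda_j^{(N+2)/2}\partial_n\partial_kR_j(\xi_j).
\end{align*}
By Lemma~\ref{L6}, the first two lines are the entries of $\Az^2A$ and $H_q$, and the last term of the third line vanishes. On the diagonal $x=y$ we have $\partial_k\phi=2\partial_{y_k}H$ and $\partial_n\partial_k\phi=2(\partial_{x_n}\partial_{x_k}H+\partial_{x_n}\partial_{y_k}H)$. Hence the last two lines equal $-\tau\Az^2t_j\mathcal P_{j,(i,k)}$ and $-\Az^2\mathcal Q_{(j,n),(i,k)}$.

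The off-diagonal entries of $H_q$ are negative. By Lemma~\ref{L6}, its $j$-th row has sum $\tau^2(p-q)(q+2-p)\Bz\lambda_j^\beta>0$. So $H_q$ is strictly diagonally dominant with positive diagonal, and therefore positive definite. By \eqref{mat}, so is $N_q$.
\end{proof}

\section{Proof of Theorems \ref{T2}--\ref{T4}}\label{S5}

\begin{proof}[Proof of Theorems \ref{T2}, \ref{T3} and \ref{T4}]
\emph{Step 1: reduction to matrices.}
Fix $\bar\mu\in\{1/p,1\}$, and put $\bar\gamma=\gamma_*$ or $\bar\gamma=\gamma$ accordingly. We consider only indices $a$ with $\bar\mu_a=\bar\mu$ and indices $l$ with $\mu_l\to\bar\mu$. By Theorem~\ref{T1}, there are equally many of each. Let $\Pi$ be the orthogonal projection onto the span of these $v_l$. It commutes with $K$, and $1-\bar\mu K$ has a uniformly bounded inverse on $\ker\Pi$, again by Theorem~\ref{T1}. Hence
\begin{equation}\label{close}
\|\psi_a-\Pi\psi_a\|\le C\|r_a\|=o(\sigma_a).
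\end{equation}
By Lemma~\ref{L5}, \eqref{Ti}, (F1) and Proposition~\ref{P}, it follows that
\begin{align*}
\mathsf G_{ab}&:=\langle\Pi\psi_a,\Pi\psi_b\rangle=\bar\gamma\,\delta_{ab}+o(1),\\
\delta^{2\tau}\mathsf B_{ab}&:=\langle(1-\bar\mu K)\Pi\psi_a,\Pi\psi_b\rangle=\langle r_a,\Pi\psi_b\rangle=\sigma_a\sigma_b(\mathcal H_{ab}+o(1)).
\end{align*}
In particular, the $\Pi\psi_a$ form a basis of the range of $\Pi$. Write
\begin{equation}\label{coord}
w_l:=\frac{v_l}{\|v_l\|}=\sum_ac_{l,a}\Pi\psi_a,\qquad\theta_l:=\frac{\mu_l-\bar\mu}{\mu_l\,\delta^{N-2}}.
\end{equation}
Since $(1-\bar\mu K)w_l=\delta^{2\tau}\theta_lw_l$, we have the exact relations
\begin{equation}\label{pencil}
\mathsf Bc_l=\theta_l\mathsf Gc_l,\qquad c_l^T\mathsf Gc_{l'}=\delta_{ll'}.
\end{equation}
Thus the $\theta_l$ are all the eigenvalues of $\mathsf B$ relative to $\mathsf G$, in nondecreasing order. Along a subsequence $c_l\to\bar c_l$, and the $\bar c_l$ are nonzero and mutually orthogonal.

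\smallskip\noindent\emph{Step 2: the case $\bar\mu=1/p$.}
Here $\mathsf B\to\Az^2A$ and $\mathsf G\to\gamma_*I$. Hence $\theta_l\to\Az^2\nu_l/\gamma_*$ and $A\bar c_l=\nu_l\bar c_l$. This gives the eigenvalue expansion in Theorem~\ref{T2}.

\smallskip\noindent\emph{Step 3: the case $\bar\mu=1$.}
Now
\[
\mathsf B=\begin{pmatrix}\mathsf H&\delta\mathsf C\\\delta\mathsf C^T&\delta^2\mathsf F\end{pmatrix},\qquad
\mathsf H\to H_q,\quad\mathsf C\to-\tau\Az^2D_t\mathcal P,\quad\mathsf F\to-\Az^2\mathcal Q.
\]
Since $H_q=\tau^2\Az^2D_tN_qD_t$ is invertible,
\[
\mathsf E:=-\mathsf H^{-1}\mathsf C\to\tau^{-1}D_t^{-1}N_q^{-1}\mathcal P,\qquad
\mathsf S:=\mathsf F-\mathsf C^T\mathsf H^{-1}\mathsf C\to-\Az^2B_q.
\]
Substitute $c=(x+\delta\mathsf Ey,\,y)$ with $x\in\R^m$ and $y\in\R^{Nm}$. This change of variables tends to the identity, and
\begin{equation}\label{square}
c^T\mathsf Bc=x^T\mathsf Hx+\delta^2y^T\mathsf Sy,\qquad c^T\mathsf Gc=(\gamma+o(1))(|x|^2+|y|^2).
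\end{equation}
By the min--max principle, each $\gamma\theta_l$ is $1+o(1)$ times the corresponding ordered eigenvalue of $\diag(\mathsf H,\delta^2\mathsf S)$. As $H_q$ is positive definite, the $Nm$ lowest of these come from $\delta^2\mathsf S$. Therefore
\[
\gamma\theta_l/\delta^2\to-\Az^2\nu_l\quad\text{for }m<l\le(N+1)m,\qquad\gamma\theta_l\to\nu_l>0\quad\text{for }(N+1)m<l\le(N+2)m.
\]
These are the eigenvalue expansions in Theorems~\ref{T3} and \ref{T4}.

In the variables of \eqref{square}, the eigenvalue equation \eqref{pencil} reads
\[
\mathsf Hx_l=\theta_l(\gamma x_l+o(1)),\qquad\delta^2\mathsf Sy_l=\theta_l(\gamma y_l+o(1)).
\]
If $l>(N+1)m$, the second equation gives $y_l\to0$. The first then gives $\bar c_l=(\bar x_l,0)$ with $H_q\bar x_l=\nu_l\bar x_l$. If $l\le(N+1)m$, the first equation gives $x_l=O(\delta^2)$. The second then gives $\bar c_l=(0,\bar y_l)$ with $B_q\bar y_l=\nu_l\bar y_l$. In this case we also obtain
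\begin{equation}\label{mono}
c_{l,i0}/\delta=(x_l/\delta+\mathsf Ey_l)_i\to(\tau t_i)^{-1}(N_q^{-1}\mathcal P\bar y_l)_i.
\end{equation}

\smallskip\noindent\emph{Step 4: the profiles at the bubbles.}
For either value of $\bar\mu$, Lemma~\ref{L5}, \eqref{Ti}, \eqref{close} and \eqref{coord} give $T_i^{-1}w_l\rightharpoonup\sum_k\bar c_{l,ik}Z_k$ in $\D$. This limit is nonzero for some $i$, so $\delta^\tau\|w_l\|_\infty$ is bounded away from zero. It is bounded above by Lemma~\ref{L2}. Along a further subsequence, therefore,
\begin{equation}\label{norm}
v_l=(\rho_l+o(1))\,\delta^\tau w_l\qquad\text{for some constant }\rho_l>0,
\end{equation}
and
\[
\tilde v_{li}=\delta_i^{-\tau}T_i^{-1}v_l\rightharpoonup t_i^{-1}\sum_k\rho_l\bar c_{l,ik}Z_k.
\]
The convergence also holds in $C^1_{\rm loc}(\R^N)$, because $|\tilde v_{li}|\le1$ and, by Lemma~\ref{L2}, $|\Delta\tilde v_{li}|\le C\delta^2\|V\|_\infty\le C$ on the rescaled domain. This proves the assertions on the profiles, with $\bm e_l=\rho_l\bar c_l$, $\bm d_l=\rho_l\bar y_l$ and $\bm f_l=\rho_l\bar x_l$.

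\smallskip\noindent\emph{Step 5: the exterior expansion.}
Let $m<l\le(N+1)m$. By \eqref{coord},
\[
\frac{w_l}{\delta^{\tau+1}}=\sum_i\frac{c_{l,i0}}\delta\,\frac{\Pi\psi_{i0}}{\sigma_{i0}}+\sum_i\sum_{k=1}^Nc_{l,ik}\frac{\Pi\psi_{ik}}{\sigma_{ik}}.
\]
By \eqref{close} and Lemma~\ref{L4}, $\Pi\psi_a/\sigma_a\to\bar\psi_a$ in $L^2_{\rm loc}(\Omega^*)$. Inserting \eqref{psibar}, \eqref{mono} and \eqref{norm}, and using $2\tau+1=N-1$, we obtain \eqref{ext} in $L^2_{\rm loc}(\Omega^*)$. Finally, $-\Delta v_l=\mu_lVv_l$, and $V$ is locally uniformly bounded in $\Omega^*$ by \eqref{out}. Interior estimates give the convergence in $C^1_{\rm loc}(\Omega^*)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\e$ be small. Then $\mu_l<1$ for $l\le m$ by Theorem~\ref{T1}, and $\mu_l>1$ for $l>(N+1)m$ by Theorem~\ref{T4}. For the remaining $l$, Theorem~\ref{T3} shows that $\mu_l-1$ has the sign of $-\nu_l$ whenever $\nu_l\ne0$.
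\end{proof}

\end{document}
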